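\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rt}{{\langle\rangle}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The topological hyperplane problem]{On the topological hyperplane problem for spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

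\begin{abstract}
We solve Arhangel'skii's problem of whether \(C_p(X)\) is homeomorphic to \(C_p(X)\times\RR\) for every infinite (compact) space \(X\). For compact spaces the answer is positive, although it is known to be negative for linear homeomorphisms. In fact, \(C_p(X)\) is homeomorphic to \(C_p(X)\times\RR^\omega\) as soon as \(X\) has an infinite compact subset. For general spaces the answer is negative: we construct in \(\mathsf{ZFC}\) an infinite pseudocompact space \(X\) such that the spaces \(C_p(X)\times\RR^n\), \(n\in\omega\), are pairwise non-homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space \(X\), let \(C_p(X)\) be the space of continuous real-valued functions on \(X\) with the topology of pointwise convergence. An old test problem in the classification of these spaces is whether \(C_p(X)\) notices the addition of one isolated point to an infinite \(X\), that is, whether it can differ from \(C_p(X)\times\RR\). For most familiar spaces it cannot, for a well-known reason.

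\begin{example}\label{exsequence}
Suppose that distinct points \(x_k\in X\) converge to a further point \(x\). Choose continuous \(e_k\colon X\to[0,1]\) with pairwise disjoint cozero sets such that \(e_k(x_k)=1\) and \(e_k(x)=0\). Then \(f\mapsto\sum_k(f(x_k)-f(x))e_k\) is a continuous projection of \(C_p(X)\) onto a copy of \(c_0\), where \(c_0\) carries the topology inherited from \(\RR^\omega\). Hence \(C_p(X)\) is linearly homeomorphic to \(C_p(X)\times c_0\) and to \(C_p(X)\times\RR\). If \(X\) is not pseudocompact, an infinite discrete family of open sets gives in the same way a linear factor \(\RR^\omega\).
\end{example}

The general problem, in both its linear and its topological form, goes back to Arhangel'skii; see~\cite{arhproblems,arhsurvey} and the survey~\cite{marsurvey}.

\begin{question}[Arhangel'skii]\label{question}
Is \(C_p(X)\) (linearly) homeomorphic to \(C_p(X)\times\RR\) for every infinite space \(X\)? Is this true at least when \(X\) is compact?
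\end{question}

The linear form was settled in~\cite{mar}.

\begin{theorem}[Marciszewski]\label{theormar}
There is an infinite compact space \(X\) such that no continuous linear map takes \(C_p(X)\) onto \(C_p(X)\times\RR\).
\end{theorem}

Koszmider~\cite{kos} later found infinite compact spaces \(K\) for which even the Banach space \(C(K)\) is not isomorphic to \(C(K)\times\RR\). These results leave the topological form untouched, because arbitrary homeomorphisms are much more flexible than linear ones. For instance, \(C_p([0,1])\) is homeomorphic to \(C_p(\RR)\) by a theorem of Gul'ko and Khmyleva~\cite{gulkhm}. In the negative direction, van Mill~\cite{vanmill} constructed an infinite-dimensional normed space \(E\) not homeomorphic to \(E\times\RR\), and Krupski and Marciszewski~\cite{krumar} found an infinite metrizable \(X\) such that \(C_p(X)\) is not homeomorphic to its square. To the best of our knowledge, both parts of Question~\ref{question} have remained open for homeomorphisms.

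We answer both parts, and the answers are opposite.
\begin{enumerate}
\item If \(X\) has an infinite compact subset, then \(C_p(X)\) is homeomorphic to \(C_p(X)\times c_0\), and hence to \(C_p(X)\times\RR\) and to \(C_p(X)\times\RR^\omega\) (Theorem~\ref{theorcompact} and Corollary~\ref{corcompact}). This applies in particular to the compact spaces of Marciszewski and Koszmider.
\item There is an infinite pseudocompact space \(X\) such that \(C_p(X)\times\RR^n\) and \(C_p(X)\times\RR^m\) are homeomorphic only if \(n=m\) (Theorem~\ref{theorcounter}).
\end{enumerate}

One step of our proof parallels a method of Motto Ros~\cite{mot}. He used \emph{countable powers} of characteristic functions to spread a single discontinuity so evenly that no countable decomposition of the domain removes it. Combining this with controlled \emph{changes of topology} and with dimension theory, he distinguished certain Banach spaces of Baire functions up to isometry.

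In Section~\ref{secpowers} we apply analogues of the first two of these tools to the initial segments of the Cantor set. Their countable powers form a chain, and a change of topology lifts this chain to any non-scattered compact space. The outcome is Proposition~\ref{propsearch}, a substitute for the convergent sequence of Example~\ref{exsequence} which is available even in \(\beta\omega\). It allows one to find, after finitely many wrong guesses, a set on which a given continuous function is almost constant, in such a way that a late change of guess avoids any point fixed in advance.

In Section~\ref{seccompact} we perform a shift of coordinates along these guesses and obtain~(a).

Section~\ref{seccounter} contains the proof of~(b). There every homeomorphism is shown to act locally almost like a coordinatewise map on a Hilbert cube, and a dimension argument concludes the proof.

\begin{remark}
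We share the use of countable powers with~\cite{mot}, and several other ingredients have classical models. The proof of Lemma~\ref{lemmastable} is a finite injury argument in the sense of computability theory. The space of Section~\ref{seccounter} is a variant of an example of Shakhmatov~\cite{sha}, made rigid by an almost disjoint family argument of the kind used in~\cite{hay,mar,kos}. Lemma~\ref{lemmarigid} is a nonlinear counterpart of Koszmider's description of operators as perturbed multiplications.
\end{remark}

\section{Preliminaries and notation}

\subsection{Topological spaces}
We work in \(\mathsf{ZFC}\), and all spaces are Tychonoff. The symbol \(\cong\) denotes homeomorphism. A \emph{Cantor space} is a space homeomorphic to \(2^\omega\). Products and their subsets, including \(c_0\subseteq\RR^\omega\), always carry the product topology. We identify \(k\in\omega\) with \(\{0,\dots,k-1\}\), and \(\chi_A\) is the characteristic function of \(A\).

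We shall use the following three theorems. The first is from~\cite{gle}, the second can be found in~\cite[Section~0.2]{arhbook}, and the third follows from either of~\cite{devgod,bou}.

\begin{fact}[Gleason]\label{factgleason}
Let \(G\) be the Stone space of a complete Boolean algebra, and let \(q\colon Z\to V\) be a continuous surjection between compact spaces. Every continuous \(\rho\colon G\to V\) equals \(q\circ\tilde\rho\) for some continuous \(\tilde\rho\colon G\to Z\).
\end{fact}

\begin{fact}[Arhangel'skii]\label{factfactor}
Every continuous real function on a dense subspace \(Y\) of a product of separable metrizable spaces is a continuous function of the projection of \(Y\) to some countable subproduct.
\end{fact}

\begin{fact}[Deville--Godefroy, Bouziad]\label{factnamioka}
Let \(B\) be a Baire space and \(I\) a set. Every continuous map \(B\to C_p([0,1]^I)\) is continuous for the supremum norm at each point of a dense \(G_\delta\) subset of \(B\).
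\end{fact}

\subsection{A tree of guesses}
Let \(\Fin\) be the family of finite subsets of \(\omega\), with \(\max\emptyset=-1\). For an infinite \(\beta\subseteq\omega\), let \(\beta^{(n)}\) be the set of its first \(n\) elements.

A \emph{node} is a finite sequence \(\nu=(s_1,\dots,s_l)\) of members of \(\Fin\), and its \emph{level} is \(|\nu|=l\). We make the set \(\mathcal T\) of nodes into a tree whose root is the empty sequence \(\rt\). The immediate successors of \(\nu\) are \(\nu\conc\emptyset\) and, when \(l\geq1\), the nodes
\[
\nu+j=(s_1,\dots,s_{l-1},s_l\cup\{j\}),\qquad j>\max s_l .
\]
Each node is reached from the root by a unique path. A step of a path from a node \(\nu\) to \(\nu+j\) is called a \emph{jump}.

\section{Countable powers and changes of topology}\label{secpowers}

Fix a Cantor space \(V\) and a chain \(\mathcal L\) of nonempty subsets of \(V\). We want to enlarge the topology of \(V\) as far as possible while keeping the new open sets large on every member of \(\mathcal L\).

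\begin{definition}
Let \(\tau\) be a topology on \(V\). A set \(A\subseteq V\) is \emph{\(\tau\)-thick} if for every \(L\in\mathcal L\) and every \(O\in\tau\) meeting \(A\cap L\) there is \(O'\in\tau\) with \(O'\subseteq O\) and \(\emptyset\neq O'\cap L\subseteq A\).
\end{definition}

Members of \(\tau\) are \(\tau\)-thick. So are arbitrary unions of \(\tau\)-thick sets, and intersections of a \(\tau\)-thick set with a member of \(\tau\). Let \(\tau_0\) be the original topology of \(V\).

\begin{lemma}\label{lemmaalgebra}
There is an algebra \(\mathcal A\) of \(\tau_0\)-thick subsets of \(V\) which contains the clopen sets and is complete as a Boolean algebra.
\end{lemma}

\begin{proof}
Let \(\mathcal A\) be maximal among the algebras of \(\tau_0\)-thick sets containing the clopen sets, and let \(\tau\) be the topology with base \(\mathcal A\). Every \(\tau\)-thick set is \(\tau_0\)-thick: the set \(O'\) in the definition can be taken in \(\mathcal A\), and then one applies the \(\tau_0\)-thickness of \(O'\).

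We claim that any two disjoint sets \(P_0,N_0\in\tau\) are separated by a member of \(\mathcal A\). Extend them to a maximal pair \((P,N)\) of disjoint \(\tau\)-thick sets, and suppose that \(P\cup N\neq V\). By maximality \(V\setminus N\) is not \(\tau\)-thick. So there are \(L\in\mathcal L\) and \(O\in\tau\) such that \(O\cap L\not\subseteq N\) and \(N\cap O\cap L\) is \(\tau\)-dense in \(O\cap L\). Since \(P\) is \(\tau\)-thick and misses \(N\), it misses \(O\cap L\).

We show that \(N'=N\cup(O\cap L)\) is \(\tau\)-thick, which contradicts maximality. Let \(L'\in\mathcal L\), and let \(U\in\tau\) meet \(N'\cap L'\). If \(U\) meets \(N\cap L'\), use the thickness of \(N\). Otherwise \(U\) meets \(O\cap L\cap L'\), so by density it meets \(N\cap L\). Hence \(L\not\subseteq L'\). As \(\mathcal L\) is a chain, \(L'\subseteq L\), and then \(\emptyset\neq(U\cap O)\cap L'\subseteq N'\), as required.

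Thus \(N=V\setminus P\). The algebra generated by \(\mathcal A\) and \(P\) consists of the sets \((A\cap P)\cup(B\cap N)\) with \(A,B\in\mathcal A\). These are \(\tau\)-thick, hence \(\tau_0\)-thick. Therefore \(P\in\mathcal A\), and the claim is proved.

Given \(\mathcal E\subseteq\mathcal A\), apply the claim to \(P_0=\bigcup\mathcal E\) and to the union \(N_0\) of all members of \(\mathcal A\) disjoint from \(P_0\). The resulting set \(P\) is the supremum of \(\mathcal E\) in \(\mathcal A\).
\end{proof}

\begin{corollary}\label{corsection}
Let \(Z\) be compact and \(q\colon Z\to V\) a continuous surjection. There is a map \(\sigma\colon V\to Z\) with \(q\circ\sigma=\mathrm{id}\) and the following property. For all \(L\in\mathcal L\), \(f\in C(Z)\) and \(\varepsilon>0\) there is \(O\in\tau_0\) meeting \(L\) such that \(\diam f(\sigma(O\cap L))\leq\varepsilon\).
\end{corollary}

\begin{proof}
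Let \(G\) be the Stone space of the algebra \(\mathcal A\) of Lemma~\ref{lemmaalgebra}. Let \(\rho\colon G\to V\) send each ultrafilter to its limit, and lift \(\rho\) to \(\tilde\rho\colon G\to Z\) by Fact~\ref{factgleason}. Define \(\sigma(y)\) as the image under \(\tilde\rho\) of the principal ultrafilter at \(y\). By continuity of \(f\circ\tilde\rho\), any \(y\in L\) lies in some \(A\in\mathcal A\) with \(\diam f(\sigma(A))\leq\varepsilon\). Now use that \(A\) is \(\tau_0\)-thick.
\end{proof}

We apply this to a chain of countable powers. The point, as in~\cite{mot}, is that a basic open subset of a countable power still contains a copy of the whole power.

\begin{proposition}\label{propsearch}
Let \(q\colon Z\to V\) be a continuous surjection from a compact space onto a Cantor space. There are closed sets \(Z_s\subseteq Z\) and \(L_s\subseteq V\), for \(s\in\Fin\), with the following properties.
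\begin{enumerate}
\item Each \(q(Z_s)\) is a Cantor space.
\item For \(j>\max s\), let \(U_{s,j}\) be the union of the sets \(q(Z_{s'})\) such that \(s\cup\{j\}\) is an initial segment of \(s'\). Then \(U_{s,j}\cap L_s=\emptyset\), and each neighborhood of \(L_s\) contains \(U_{s,j}\) for all large \(j\).
\item For every \(f\in C(Z)\) and every infinite \(\beta\subseteq\omega\),
\[
\liminf_{n\to\infty}\diam f(Z_{\beta^{(n)}})=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Identify subsets of \(\omega\) with points of \(2^\omega\), ordered lexicographically. Thus \(\beta<\beta'\) if the least element of \(\beta\mathbin{\triangle}\beta'\) belongs to \(\beta'\). We may assume that \(V=(2^\omega)^\omega\). For \(\beta\subseteq\omega\) let
\[
L_\beta=\{y\in V\mid y_i\leq\beta\text{ for all }i\}.
\]
These closed sets form a chain. Let \(\sigma\) be given by Corollary~\ref{corsection} for this chain.

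Enumerate \(\mathcal T\) as \((\xi_n)_{n\geq1}\), with each node repeated infinitely often. Put \(V_\emptyset=V\). If \(s\) has \(n\geq1\) elements and \(\xi_n=(v_0,\dots,v_{m-1})\), put
\[
V_s=\{y\in V\mid y_i=\min(v_i,s)\text{ for }i<m,\ \ y_m=s,\ \ y_i\in\{\emptyset,s\}\text{ for }i>m\},
\]
where the minimum is lexicographic. This is a Cantor subspace of \(L_s\). Let \(Z_s=\cl\sigma(V_s)\). Then \(q(Z_s)=V_s\), which gives~(a).

If \(s\cup\{j\}\) is an initial segment of \(s'\), then \(s<s'\leq s\cup[j,\infty)\). Hence \(U_{s,j}\subseteq L_{s\cup[j,\infty)}\setminus L_s\). The compact sets \(L_{s\cup[j,\infty)}\) decrease to \(L_s\), so (b) follows.

For~(c), fix \(\varepsilon>0\) and an open \(O\) such that \(\diam f(\sigma(O\cap L_\beta))\leq\varepsilon\) and \(O\cap L_\beta\) contains some point \(y\). Choose \(m\) and \(N\) such that \(O\) contains every \(y'\) with \(y'_i\cap N=y_i\cap N\) for all \(i<m\), and set \(v_i=y_i\cap N\). For all large \(n\) we have \(v_i\leq\beta\cap N\leq\beta^{(n)}\leq\beta\). For the infinitely many such \(n\) with \(\xi_n=(v_0,\dots,v_{m-1})\) we get \(V_{\beta^{(n)}}\subseteq O\cap L_\beta\), and so \(\diam f(Z_{\beta^{(n)}})\leq\varepsilon\).
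\end{proof}

\section{Spaces with an infinite compact subset}\label{seccompact}

Until Theorem~\ref{theorcompact}, we assume that \(X\) has a non-scattered compact subset. Such a set maps continuously onto \([0,1]\). So we can fix a Cantor space \(M\subseteq[0,1]\), a compact \(K\subseteq X\) and a continuous \(q\colon X\to[0,1]\) with \(q(K)=M\).

For \(v\in C(M)\), extend \(v\) to \([0,1]\) affinely on the gaps of \(M\) and constantly beyond its endpoints, and let \(Ev\) be the composition of this extension with \(q\). The linear map \(E\colon C_p(M)\to C_p(X)\) is continuous.

We put \(\delta_l=3^{-l}\) for \(l\geq1\).

\subsection{A system of coordinates}
Let \(K_\rt=K\). Given \(K_\mu\), apply Proposition~\ref{propsearch} to \(q\colon K_\mu\to q(K_\mu)\), and call the resulting sets \(K_{\mu\conc s}\subseteq K_\mu\) and \(L_{\mu\conc s}\subseteq q(K_\mu)\). Part~(b) of that proposition gives, for \(\nu\neq\rt\):
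\begin{equation}\label{eqescape}
\parbox{0.85\textwidth}{the union of the sets \(q(K_{\nu'})\), over all \(\nu'\) whose path passes through \(\nu+j\), misses \(L_\nu\); and it lies in any given neighborhood of \(L_\nu\) once \(j\) is large.}
\end{equation}

Enumerate \(\Gamma=\mathcal T\times\omega\) as \((\gamma_n)_{n\in\omega}\). The \emph{level} of \((\nu,k)\) is \(|\nu|\). For each \(\nu\), fix pairwise disjoint clopen sets \(O_{\nu,k}\subseteq M\), \(k\in\omega\), all meeting \(q(K_\nu)\).

By recursion on \(n\), for \(\gamma=\gamma_n=(\nu,k)\) we choose points \(z_\gamma,z'_\gamma\in K_\nu\) and clopen sets \(C'_\gamma\subseteq C_\gamma\subseteq O_{\nu,k}\) such that:
\begin{enumerate}[label={\upshape(C\arabic*)},leftmargin=2.5pc]
\item \(q(z_\gamma)\in C'_\gamma\) and \(q(z'_\gamma)\in C_\gamma\setminus C'_\gamma\);
\item for each earlier \(\gamma'\), the set \(C_\gamma\) contains neither \(q(z_{\gamma'})\) nor \(q(z'_{\gamma'})\), and \(\chi_{C_{\gamma'}}\) and \(\chi_{C'_{\gamma'}}\) are constant on \(C_\gamma\);
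\item \(\diam C_\gamma\leq2^{-n}\), and \(C_\gamma\cap L_{\nu'}=\emptyset\) whenever the path to \(\nu\) contains a jump from \(\nu'\).
\end{enumerate}
This is possible because \(q(K_\nu)\) has no isolated points and, by~\eqref{eqescape}, misses the finitely many closed sets \(L_{\nu'}\) in (C3).

Define the continuous linear map
\[
\Lambda\colon C_p(X)\to\RR^\Gamma,\qquad(\Lambda f)_\gamma=f(z_\gamma)-f(z'_\gamma).
\]
For \(y\in M\), let \(\mathcal T_y\) be the subtree consisting of all nodes on the paths to those \(\nu\) for which \(y\in\bigcup_kC_{\nu,k}\).

\begin{lemma}\label{lemmabranching}
The tree \(\mathcal T_y\) is finitely branching.
\end{lemma}

\begin{proof}
Suppose that \(\nu+j\in\mathcal T_y\) for infinitely many \(j\). Each such \(j\) gives a set \(C_\gamma\ni y\) meeting the union in~\eqref{eqescape}, and different \(j\) give different \(\gamma\). The diameters of these sets tend to \(0\), so \(y\in L_\nu\). This contradicts (C3).
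\end{proof}

Call \(d\in\RR^\Gamma\) \emph{admissible} if \(d_{\rt,k}\to0\) and, for each \(l\geq1\), the coordinates of \(d\) of level \(l\) are bounded by \(6\delta_l\) in absolute value and only finitely many of them are nonzero.

\begin{lemma}\label{lemmainterpolation}
One can assign to each admissible \(d\) a function \(v(d)\in C(M)\) with \(\Lambda Ev(d)=d\), so that the following holds. Let \(y\in M\), and let \(e\mapsto d(e)\) be a continuous map from a space \(S\) to the admissible vectors. Suppose that for every \(l\geq1\), each point of \(S\) has a neighborhood on which \(d(\cdot)_\gamma\) vanishes identically for all but finitely many \(\gamma\) of level \(l\) with \(y\in C_\gamma\). Then \(e\mapsto v(d(e))(y)\) is continuous.
\end{lemma}

\begin{proof}
Let \(v^0=\sum_kd_{\rt,k}\chi_{C'_{\rt,k}}\). The sets involved are disjoint, so the series converges uniformly.

For \(l\geq1\), start from \(v_0=0\). If \(\gamma=\gamma_n\) has level \(l\), put
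\[
v_{n+1}=\Bigl(1-\frac{|d_\gamma|}{6\delta_l}\chi_{C_\gamma}\Bigr)v_n+d_\gamma\chi_{C'_\gamma},
\]
and otherwise put \(v_{n+1}=v_n\). By induction \(|v_n|\leq6\delta_l\). The sequence is eventually constant, and we call its final value \(v^l\).

By (C2), \(v_n\) is constant on \(C_{\gamma_n}\), and later steps do not change the values at \(q(z_{\gamma_n})\) and \(q(z'_{\gamma_n})\). Hence \(\Lambda Ev^l\) agrees with \(d\) at level \(l\) and vanishes at the other levels. By (C1) and (C2) the same is true for \(l=0\). Set \(v(d)=\sum_lv^l\), a uniformly convergent series.

The value \(v^0(y)\) involves at most one coordinate of \(d\). For \(l\geq1\), a step with \(y\notin C_\gamma\) or \(d_\gamma=0\) does not change the value at \(y\). So under the stated hypothesis \(v^l(y)\) is, locally on \(S\), a fixed continuous function of finitely many coordinates of \(d(e)\). Since \(|v^l|\leq6\delta_l\), the sum is continuous.
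\end{proof}

\subsection{The shift}
We write \(x\in\RR^\Gamma\) as a sequence of blocks \(x^k=(x_{\nu,k})_\nu\in\RR^{\mathcal T}\). For \(l\geq1\) let
\[
\theta_l(t)=\operatorname{sgn}(t)\min\{\delta_l,(|t|-\delta_l)^+\}.
\]
This nondecreasing function vanishes exactly on \([-\delta_l,\delta_l]\), and equals \(\pm\delta_l\) when \(\pm t\geq2\delta_l\).

To each pair \((x,u)\in\RR^\Gamma\times\RR^\omega\) we attach \emph{weights} \(w_k(\nu)\) and \emph{alarms} \(r_k(\nu)\), by recursion on \(k\). Informally, \(w_k(\nu)\) is the confidence at time \(k\) that the function being examined is almost constant on \(K_\nu\), and an alarm \(r_j(\nu)>0\) eventually moves this confidence from \(\nu\) to \(\nu+j\).

Put \(w_k(\rt)=1\), and \(w_k(\mu\conc s)=0\) if \(s\not\subseteq k\). If \(s\subseteq k\), put
\[
w_k(\mu\conc s)=w_k(\mu)\prod_{j\in s}e_j\prod_{j\in k\setminus s}(1-e_j),
\qquad e_j=\min\{1,\,k\cdot r_j(\mu\conc(s\cap j))\}.
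\]
For \(|\nu|=l\geq1\), put
\[
r_k(\nu)=\Bigl(\min\{w_k(\nu),w_{\lfloor k/2\rfloor}(\nu)\}-\tfrac{19}{20}\Bigr)^{+}\bigl(|\theta_l(x^k_\nu)|+|\theta_l(u_k)|\bigr).
\]
The following properties are immediate from these formulas.
\begin{enumerate}[label={\upshape(W\arabic*)},leftmargin=2.8pc]
\item \(w_k(\nu)\) is a continuous function of the \(x^j\) and \(u_j\) with \(j<k\).
\item \(\sum_{s\subseteq k}w_k(\mu\conc s)=w_k(\mu)\). So at each level the weights \(w_k\) sum to \(1\), and only finitely many are nonzero.
\item If \(w_k(\nu)>0\), then \(r_j(\nu')>0\) for every jump from \(\nu'\) to \(\nu'+j\) on the path to \(\nu\).
\end{enumerate}

Given the weights \(w_k\), define \(F_k\colon\RR^{\mathcal T}\to\RR\) and \(p_k\colon\RR\to\RR^{\mathcal T}\) by
\begin{gather*}
F_k(c)=2^{-k}c_\rt+\sum_{\nu\neq\rt}w_k(\nu)\,\theta_{|\nu|}(c_\nu),\\
p_k(t)_\rt=t,\qquad p_k(t)_\nu=3\min\{1,4^kw_k(\nu)\}\,\theta_{|\nu|}(t)\quad(\nu\neq\rt).
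\end{gather*}
The terms of level \(l\) contribute at most \(\delta_l\) to \(|F_k|\), so \(F_k\) is jointly continuous in \(c\) and the weights. The function \(t\mapsto F_k(c-p_k(t))\) is strictly decreasing and maps onto \(\RR\). Its unique zero, denoted by \(T_k(c)\), therefore depends continuously on \(c\) and the weights.

\begin{definition}
A \emph{configuration} is a pair \((x,u)\) such that \(F_k(x^k)=0\) for all \(k\), the weights being those of \((x,u)\). Its \emph{input} \((a,t)\in\RR^\Gamma\times\RR^\omega\) and its \emph{output} \(b\in\RR^\Gamma\) are given by
\[
a^k=x^k+p_k(u_{2k+1}),\qquad t_k=u_{2k},\qquad b^k=x^k+p_k(u_k).
\]
The configuration is \emph{stable} if for every \(l\geq1\) there is a node \(\nu_l\) of level \(l\) such that, for all large \(k\),
\begin{equation}\label{eqstable}
w_k(\nu_l)=1,\qquad|x^k_{\nu_l}|\leq\delta_l,\qquad|u_k|\leq\delta_l .
\end{equation}
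\end{definition}

\begin{lemma}\label{lemmaconfig}
The input map and the output map are homeomorphisms from the space of configurations onto \(\RR^\Gamma\times\RR^\omega\) and \(\RR^\Gamma\), respectively.
\end{lemma}

\begin{proof}
Both maps are continuous. By (W1), a given \(b\) is the output of exactly one configuration, which is obtained from the recursion
\[
u_k=T_k(b^k),\qquad x^k=b^k-p_k(u_k).
\]
Similarly, a given \((a,t)\) is the input of exactly one configuration, obtained from
\[
u_{2k}=t_k,\qquad u_{2k+1}=T_k(a^k),\qquad x^k=a^k-p_k(u_{2k+1}).
\]
In both recursions, step \(k\) uses only quantities that have already been computed, and depends continuously on them.
\end{proof}

\begin{lemma}\label{lemmastable}
Let \(h\in C(X)\), and let \((x,u)\) be a configuration such that either
\begin{enumerate}
\item \(a=\Lambda h\) and \(t\in c_0\), or
\item \(b=\Lambda h\).
\end{enumerate}
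Then \((x,u)\) is stable.
\end{lemma}

\begin{proof}
Put \(c=\Lambda h\), so that \(|c^k_\nu|\leq\diam h(K_\nu)\). The number \(T_k(c^k)\) equals \(u_{2k+1}\) in case~(a) and \(u_k\) in case~(b). In both cases
\begin{equation}\label{eqx}
x^k=c^k-p_k(T_k(c^k)).
\end{equation}

We find \(\nu_l\) by induction on \(l\geq1\). Let \(\mu=\nu_{l-1}\), where \(\nu_0=\rt\), and let \(\delta=\delta_{l+1}\). By the inductive hypothesis and~\eqref{eqx}, we can fix \(k_0\) such that for all \(k\geq k_0\):
\begin{itemize}
\item \(w_k(\nu_m)=1\) and \(|c^k_{\nu_m}|\leq\delta_m\) for \(1\leq m<l\);
\item \(2^{-k}(\diam h(K)+2)<\delta/4\);
\item in case~(a), \(|t_k|\leq\delta_l\).
\end{itemize}

Let \(s_0=\emptyset\). Given \(s_n\), let \(s_{n+1}=s_n\cup\{j\}\), where \(j>\max s_n\) is least with \(r_j(\mu\conc s_n)>0\), provided that such a \(j\) exists.

Suppose first that this process stops at a set \(s\), and put \(\nu_l=\mu\conc s\). Then \(r_j(\mu\conc(s\cap j))\) is positive for \(j\in s\) and zero for \(j\notin s\). Hence \(w_k(\nu_l)=w_k(\mu)=1\) for all large \(k\). Since also \(r_k(\nu_l)=0\) for all large \(k\), we obtain~\eqref{eqstable}.

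Now assume, towards a contradiction, that the process never stops. By Proposition~\ref{propsearch}(c) there is \(n\geq k_0\) such that \(\nu=\mu\conc s_n\) satisfies \(\diam h(K_\nu)\leq\delta\). Note that \(w_k(\nu)>0\) implies \(s_n\subseteq k\), and so \(k\geq k_0\). We claim that
\begin{equation}\label{eqsmall}
w_k(\nu)>\tfrac{19}{20}\quad\Longrightarrow\quad|T_k(c^k)|\leq2\delta\leq\delta_l .
\end{equation}
To see this, we estimate \(F_k(c^k-p_k(2\delta))\) level by level. Observe that \(p_k(2\delta)\) vanishes at the levels \(1,\dots,l\).
\begin{itemize}
\item Level \(0\) contributes at most \(2^{-k}\diam h(K)\).
\item The levels \(1,\dots,l-1\) contribute \(0\).
\item At level \(l\), the node \(\nu\) contributes \(0\). The other nodes contribute at most \(\delta_l/20=3\delta/20\) in total.
\item At level \(l+1\), consider the \(2^k\) nodes \(\nu\conc s\) with \(s\subseteq k\). Those of weight at least \(4^{-k}\) have total weight at least \(\frac{19}{20}-2^{-k}\). At each of them \(c^k\) is at most \(\delta\) and \(p_k(2\delta)\) equals \(3\delta\), so \(\theta_{l+1}\) takes the value \(-\delta\). Hence this level contributes at most \((-\frac{18}{20}+2^{1-k})\delta\).
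\item The higher levels contribute at most \(\sum_{m>l+1}\delta_m=\delta/2\).
\end{itemize}
The total is at most \(-\delta/4+2^{-k}(\diam h(K)+2)<0\), so \(T_k(c^k)<2\delta\). A symmetric computation gives \(T_k(c^k)>-2\delta\), and \eqref{eqsmall} follows.

Since the process does not stop at \(s_n\), there is \(j\) with \(r_j(\nu)>0\). Put \(i=\lfloor j/2\rfloor\). Both \(w_j(\nu)\) and \(w_i(\nu)\) exceed \(\frac{19}{20}\). By \eqref{eqx} and \eqref{eqsmall} we have \(x^j_\nu=c^j_\nu\), so \(\theta_l(x^j_\nu)=0\). Moreover, \(u_j\) is one of \(T_j(c^j)\), \(T_i(c^i)\) or, in case~(a), \(t_i\). As \(i\geq k_0\), each of these has absolute value at most \(\delta_l\). So \(\theta_l(u_j)=0\) as well, and \(r_j(\nu)=0\), a contradiction.
\end{proof}

\begin{lemma}\label{lemmacontinuity}
If \((x,u)\) is a stable configuration, then \(t\in c_0\) and \(b-a\) is admissible. The map \((x,u)\mapsto v(b-a)\) is continuous from the space of stable configurations to \(C_p(M)\).
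\end{lemma}

\begin{proof}
By~\eqref{eqstable} we have \(u\in c_0\), and so \(t\in c_0\). The vector \(d=b-a\) has blocks \(d^k=p_k(u_k)-p_k(u_{2k+1})\). Thus \(d_{\rt,k}\to0\). For \(|\nu|=l\geq1\) we have \(|d_{\nu,k}|\leq6\delta_l\), and \(d_{\nu,k}=0\) if \(w_k(\nu)=0\) or if \(k\) is large enough in terms of \(l\). By (W2), \(d\) is admissible.

It remains to check the hypothesis of Lemma~\ref{lemmainterpolation}. Fix \(y\in M\), \(l\geq1\) and a stable configuration \(e\). Let \(A\) be the set of nodes of level at most \(l\) which have positive weight for \(e\) at some time. It is finite by (W2) and~\eqref{eqstable}.

Let \(A^+\) be the set of those \(\nu\in\mathcal T_y\) of level at most \(l\) whose path contains only jumps from members of \(A\). Such a path has at most \(|A|+l\) steps, so \(A^+\) is finite by Lemma~\ref{lemmabranching}.

By the same lemma, there are only finitely many pairs \((\nu',j)\) with \(\nu'\in A^+\setminus A\) and \(\nu'+j\in\mathcal T_y\). For each of them \(w_j(\nu')=0\) at \(e\). Hence there is a neighborhood \(N\) of \(e\) on which \(w_j(\nu')<\frac{19}{20}\), and therefore \(r_j(\nu')=0\), for all these pairs.

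Suppose that \(|\nu|=l\), \(y\in C_{\nu,k}\), and \(d_{\nu,k}\neq0\) for some configuration in \(N\). Then \(w_k(\nu)>0\) for this configuration. If the path to \(\nu\) contained a jump from a node outside \(A\), the first such jump would correspond to one of the pairs \((\nu',j)\) above, contradicting (W3). So \(\nu\in A^+\). Finally, for each \(\nu\) there is at most one \(k\) with \(y\in C_{\nu,k}\).
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{theorcompact}
If a space \(X\) has an infinite compact subset, then
\[
C_p(X)\cong C_p(X)\times c_0 .
\]
\end{theorem}

\begin{proof}
An infinite scattered compact space contains a nontrivial convergent sequence, and then Example~\ref{exsequence} applies. So we may assume that \(X\) has a non-scattered compact subset, and use the preceding construction.

Given \((f,t)\in C_p(X)\times c_0\), take the configuration with input \((a,t)=(\Lambda f,t)\), let \(b\) be its output, and put
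\[
H(f,t)=f+Ev(b-a).
\]
Given \(g\in C_p(X)\), take the configuration with output \(b=\Lambda g\), let \((a,t)\) be its input, and put
\[
G(g)=\bigl(g-Ev(b-a),\,t\bigr).
\]
Both configurations are stable by Lemma~\ref{lemmastable}. By Lemmas~\ref{lemmaconfig} and~\ref{lemmacontinuity}, the maps \(H\colon C_p(X)\times c_0\to C_p(X)\) and \(G\colon C_p(X)\to C_p(X)\times c_0\) are well defined and continuous.

Recall that \(\Lambda Ev(b-a)=b-a\). In the first construction this gives \(\Lambda H(f,t)=b\). So \(G(H(f,t))\) is computed from the same configuration, and it equals \((f,t)\). In the second construction \(\Lambda(g-Ev(b-a))=a\), and in the same way \(H(G(g))=g\).
\end{proof}

\begin{corollary}\label{corcompact}
Let \(X\) be an infinite space which has an infinite compact subset, or is a \(k\)-space, or is realcompact. Then
\[
C_p(X)\cong C_p(X)\times\RR\cong C_p(X)\times\RR^\omega .
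\]
In particular, \(C_p(K)\cong C_p(K\oplus\omega)\) for every infinite compact space \(K\).
\end{corollary}

\begin{proof}
The function spaces of any two countable non-discrete metrizable spaces are homeomorphic~\cite{dmm}. Applying this to \(\omega+1\) and \((\omega+1)\oplus\omega\), we get \(c_0\cong c_0\times\RR^\omega\). So the first case follows from Theorem~\ref{theorcompact}.

A \(k\)-space without infinite compact subsets is discrete, and a realcompact pseudocompact space is compact. Hence in the remaining cases \(X\) is not pseudocompact, and Example~\ref{exsequence} applies.
\end{proof}

Thus the phenomenon found in~\cite{gulkhm} is universal: \emph{every} infinite compact space has the same function space, up to homeomorphism, as some non-compact space.

\section{A pseudocompact counterexample}\label{seccounter}

Let \(\lambda=\beth_\omega\) and \(\kappa=2^\lambda\). Then \(\kappa^\lambda=\kappa\) and \(\operatorname{cf}\kappa>\lambda\). Call a set \emph{small} if it has cardinality less than \(\lambda\). The tree \(2^{<\lambda}\) has \(\lambda\) nodes and \(\kappa\) branches. So every set of size \(\lambda\) carries an \emph{almost disjoint family}, by which we mean \(\kappa\) subsets of size \(\lambda\) with pairwise small intersections.

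\begin{definition}
A \emph{pattern} on a set \(X\) is a sequence \((y_i,e^0_i,e^1_i)_{i<\lambda}\) such that:
\begin{itemize}
\item \(e^0_i,e^1_i\colon F_i\to[0,1]\), where the finite sets \(F_i\subseteq X\) form a \(\Delta\)-system with some root \(F\);
\item \(y_i\in F_i\setminus F\);
\item neither \(e^j_i\restriction F\) nor \(e^j_i(y_i)\) depends on \(i\) or \(j\).
\end{itemize}
\end{definition}

\begin{proposition}\label{propspace}
There is a set \(X\subseteq[0,1]^\kappa\) with the following properties.
\begin{enumerate}
\item If \(D\subseteq X\) and \(I\subseteq\kappa\) have size at most \(\lambda\), then \(D\) is closed in \(X\) and \(X\setminus D\) projects onto \([0,1]^I\).
\item Every function from a countable subset of \(X\) to \([0,1]\) extends to a continuous function \(X\to[0,1]\).
\item For every pattern on \(X\) there is a continuous \(f\colon X\to[0,1]\) such that the sets \(\{y_i\mid f\supseteq e^0_i\}\) and \(\{y_i\mid f\supseteq e^1_i\}\) are not completely separated in \(X\).
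\end{enumerate}
\end{proposition}

\begin{proof}
We construct a matrix \(z\colon\kappa\times\kappa\to[0,1]\), whose rows \(z_\alpha\) will be the points of \(X\). At stage \(\xi<\kappa\) we define \(z(\alpha,\xi)\) for \(\alpha<\xi\) and \(z(\xi,\eta)\) for \(\eta\leq\xi\). Entries that are not specified are \(0\).

There are three kinds of \emph{tasks}. A \emph{row task} is a function from a subset of \(\kappa\) of size at most \(\lambda\) to \([0,1]\). A \emph{column task} is a function from a countable subset of \(\kappa\) to \([0,1]\). The remaining tasks are the patterns on \(\kappa\). List all tasks in a \(\kappa\)-sequence, each one cofinally often. The \(\xi\)-th task is treated at stage \(\xi\) if it involves only rows and columns below \(\xi\).

A \emph{box set over \(\xi\)} is a finite union of basic open subsets of \([0,1]^\kappa\) with rational endpoints which involve only coordinates below \(\xi\). There are fewer than \(\kappa\) of these. For a box set \(B\) and a pair \(Y=(Y_0,Y_1)\) of sets of row indices, let
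\[
\mathrm{Err}(B,Y)=\{\alpha\in Y_0\mid z_\alpha\in B\}\cup\{\alpha\in Y_1\mid z_\alpha\notin B\}.
\]
At some stages we declare a pair \(Y\) of sets of earlier row indices to be a \emph{promise}. We maintain the following condition: at the start of stage \(\xi\), the set \(\mathrm{Err}(B,Y)\) has size \(\lambda\) for every earlier promise \(Y\) and every box set \(B\) over \(\xi\). Limit stages clearly preserve this.

For a row task, let row \(\xi\) extend the given function. For a column task, let column \(\xi\) extend it. In both cases, every box set over \(\xi+1\) agrees with a box set over \(\xi\) on all but countably many of the earlier rows, so the condition is preserved.

Now suppose that the task is a pattern. For \(\tau\) in an almost disjoint family on \(\lambda\), let \(Z_\tau=\bigcup_{i\in\tau}F_i\). These sets have pairwise small intersections. So for a given earlier promise \(Y\) and a given box set \(B\) over \(\xi\), the set \(\mathrm{Err}(B,Y)\setminus Z_\tau\) is small for at most one \(\tau\). Choose \(\tau\) for which it is small for no such \(Y\) and \(B\).

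Next, for \(\sigma\) in an almost disjoint family on \(\tau\), let
\[
Y^\sigma=(\{y_i\mid i\in\tau\setminus\sigma\},\ \{y_i\mid i\in\sigma\}).
\]
For a given \(B\), the set \(\mathrm{Err}(B,Y^\sigma)\) is small for at most one \(\sigma\). Choose \(\sigma\) for which it is small for no box set \(B\) over \(\xi\), and declare \(Y^\sigma\) a promise. Let column \(\xi\) extend \(e^1_i\) for \(i\in\sigma\) and \(e^0_i\) for \(i\in\tau\setminus\sigma\).

On the earlier rows this column vanishes outside \(Z_\tau\), so the condition is preserved for the old promises. The column is constant on \(\{y_i\mid i\in\tau\}\), so the condition holds for the new promise too. This completes the construction.

The column tasks show that the rows are distinct and give~(b). If \(|D|\leq\lambda\) and \(y\notin D\), a column task treated late enough gives a coordinate equal to \(1\) at \(y\) and to \(0\) on \(D\). So \(D\) is closed. The rest of~(a) follows from the row tasks.

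By (a) and Fact~\ref{factfactor}, every continuous function on \(X\) extends continuously to \([0,1]^\kappa\). By compactness, two completely separated subsets of \(X\) are therefore separated by a box set. Hence the column added for a pattern is a function \(f\) as in~(c).
\end{proof}

Fix such an \(X\). It is infinite, and it is pseudocompact by the last paragraph of the proof.

Let \(S\) and \(S'\) be finite discrete spaces, and let
\[
h\colon C_p(X\oplus S)\to C_p(X\oplus S')
\]
be a homeomorphism. Our aim is to prove that \(|S|\leq|S'|\). By Fact~\ref{factfactor}, each value \(hf(y)\) is a continuous function of countably many values of \(f\), and the same holds for \(h^{-1}\).

\begin{lemma}\label{lemmarigid}
There is \(D\subseteq X\) with \(|D|\leq\lambda\) such that, for every \(y\in X\oplus S'\), the value \(hf(y)\) is determined by the restriction of \(f\) to \(D\cup S\cup(\{y\}\cap X)\).
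\end{lemma}

\begin{proof}
It suffices to find \(D\) which works for all \(y\in X\setminus D\). Indeed, we can then enlarge \(D\) in \(\omega\) steps so that \(hf\restriction(D\cup S')\) is determined by \(f\restriction(D\cup S)\).

Suppose that there is no such \(D\). We choose finite sets \(F_i\subseteq X\) by recursion on \(i<\lambda^+\). Put \(D_i=\bigcup_{i'<i}F_{i'}\). There are \(y_i\in X\setminus D_i\), functions \(f^0,f^1\) which agree on \(D_i\cup S\cup\{y_i\}\), and rationals \(a_i,b_i\) such that
\[
hf^0(y_i)<a_i<b_i<hf^1(y_i).
\]
By continuity there are a finite \(F_i\ni y_i\) and rational-valued functions \(e^0_i,e^1_i\) on \(F_i\cup S\), equal wherever \(f^0\) and \(f^1\) are equal, such that
\[
f\supseteq e^0_i\ \Longrightarrow\ hf(y_i)<a_i,\qquad
f\supseteq e^1_i\ \Longrightarrow\ hf(y_i)>b_i .
\]

Pass to a \(\Delta\)-system of size \(\lambda^+\) with root \(F\), and discard its first member. Then \(F\subseteq D_i\) for the remaining \(i\). So \(y_i\notin F\), and \(e^0_i\) and \(e^1_i\) agree on \(F\cup S\cup\{y_i\}\).

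Now keep \(\lambda\) of these indices, for which the numbers \(a_i=a\), \(b_i=b\) and \(e^j_i(y_i)\), the functions \(e^j_i\restriction(F\cup S)\), and an integer bound for \(|e^j_i|\) are all the same. After an affine rescaling, the restrictions to \(X\) form a pattern. By Proposition~\ref{propspace}(c) there is \(f\in C(X\oplus S)\) such that the sets \(\{y_i\mid f\supseteq e^j_i\}\), \(j=0,1\), are not completely separated. But \(hf<a\) on the first set and \(hf>b\) on the second, a contradiction.
\end{proof}

Let \(B=\{f\in C_p(X\oplus S)\mid |f|\leq1\}\). By Proposition~\ref{propspace}(b), \(B\) meets every nonempty \(G_\delta\) subset of the compact space \([-1,1]^{X\oplus S}\). Hence \(B\) is a Baire space.

\begin{lemma}\label{lemmafaces}
There is a nonempty relatively open \(P\subseteq B\) such that, for all \(f,f'\in P\) and \(y\in X\),
\[
f(y)=1\ \text{ and }\ f'(y)=-1\quad\Longrightarrow\quad hf(y)\neq hf'(y).
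\]
\end{lemma}

\begin{proof}
Take \(D\) from Lemma~\ref{lemmarigid}, and recall that it is closed. For \(y\in X\setminus D\) and \(r\in\RR\), define
\[
\Theta_f(y,r)=hf'(y),
\]
where \(f'\) is any continuous function equal to \(f\) on \(D\cup S\) and to \(r\) at \(y\).

We may take \(f'=f+(r-f(y))e\), where \(e\) is a fixed continuous function with \(e(y)=1\) that vanishes on \(D\cup S\). This shows that \(\Theta_f(y,r)\) is continuous in \((f,r)\). We may also take \(f'\) constant near \(y\), which shows that it is continuous in \(y\).

The function \(\Theta_f(y,\cdot)\) is injective, and hence strictly monotone. Indeed, suppose that \(\Theta_f(y,r)=\Theta_f(y,r')\) with \(r\neq r'\). We may assume that \(f(y)=r\). For each finite \(G\subseteq X\setminus\{y\}\), choose \(f_G\) equal to \(f\) on \(D\cup S\cup G\) and to \(r'\) at \(y\). Then \(hf_G=hf\) on \(S'\cup G\cup\{y\}\). So the net \((hf_G)_G\) converges to \(hf\), while \((f_G)_G\) does not converge to \(f\). This is impossible.

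Put \(f^\pm=\Theta_f(\cdot,\pm\frac12)\in C_p(X\setminus D)\). Since \(D\) is closed, restriction to \(D\cup S\) is an open map onto its image. So \(f^\pm\) depends continuously on \(f\restriction(D\cup S)\). Consequently, the set of all functions \(f^\pm\) has a dense subset of size at most \(\lambda\).

By Fact~\ref{factfactor}, there is \(I\subseteq\kappa\) of size at most \(\lambda\) such that the members of this dense subset depend only on the coordinates in \(I\). The same then holds for all the \(f^\pm\). By Proposition~\ref{propspace}(a) and Fact~\ref{factfactor}, we can thus regard \(f\mapsto f^\pm\) as continuous maps into \(C_p([0,1]^I)\).

By Fact~\ref{factnamioka}, their restrictions to \(B\) have a common point \(f_0\) of norm continuity. The function \(f_0^+-f_0^-\) has no zeros on the compact connected space \([0,1]^I\). Replacing \(h\) by \(-h\) if necessary, we may assume that it is at least \(4\varepsilon\) for some \(\varepsilon>0\). Let \(g=(f_0^++f_0^-)/2\), viewed as a continuous function on \(X\). There is an open neighborhood \(P\) of \(f_0\) in \(B\) on which \(f^-<g-\varepsilon\) and \(f^+>g+\varepsilon\).

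Let \(f\in P\) and \(y\in X\setminus D\). Then \(\Theta_f(y,\cdot)\) is increasing. So \(f(y)>\frac12\) implies \(hf(y)>g(y)+\varepsilon\), and \(f(y)<-\frac12\) implies \(hf(y)<g(y)-\varepsilon\).

Since \(X\setminus D\) is dense, it follows that for every \(y\in X\) we have \(hf(y)\geq g(y)+\varepsilon\) if \(f(y)=1\), and \(hf(y)\leq g(y)-\varepsilon\) if \(f(y)=-1\).
\end{proof}

\begin{theorem}\label{theorcounter}
There is an infinite pseudocompact space \(X\) such that the spaces \(C_p(X)\times\RR^n\), \(n\in\omega\), are pairwise non-homeomorphic. In particular, \(C_p(X)\not\cong C_p(X)\times\RR\).
\end{theorem}

\begin{proof}
With the notation above, it is enough by symmetry to show that \(|S|\leq|S'|\). Let \(P\) be as in Lemma~\ref{lemmafaces}. Choose a finite \(F\subseteq X\) and nondegenerate closed intervals \(J_x\subseteq[-1,1]\), for \(x\in F\cup S\), such that \(P\) contains every \(f\in B\) with \(f(x)\in J_x\) for all these \(x\).

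By Fact~\ref{factfactor}, there is a countable set \(D_0\) with \(F\subseteq D_0\subseteq X\) such that \(f\restriction(D_0\cup S)\) and \(hf\restriction(D_0\cup S')\) are continuous functions of each other. Put \(J_x=[-1,1]\) for \(x\in D_0\setminus F\), and let
\[
Q=\prod_{x\in D_0\cup S}J_x .
\]
By Proposition~\ref{propspace}(b), each point of \(Q\) is the restriction of a member of \(P\). So \(h\) induces a continuous injection \(h_0\colon Q\to\RR^{D_0\cup S'}\).

Say that two points of \(Q\) are \emph{opposite at \(x\)} if their \(x\)-th coordinates are the two endpoints of \(J_x\). The set of pairs which are opposite at some \(x\in F\cup S\) is compact. Hence there is a finite \(F'\) with \(F\subseteq F'\subseteq D_0\) such that the images under \(h_0\) of any such pair differ somewhere on \(F'\cup S'\). By Lemma~\ref{lemmafaces}, the same is true for pairs which are opposite at some \(x\in F'\setminus F\).

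Set the coordinates in \(D_0\setminus F'\) equal to \(0\). We obtain a continuous map
\[
\prod_{x\in F'\cup S}J_x\longrightarrow\RR^{F'\cup S'}
\]
which identifies no two antipodal points of the boundary of this cube. By the Borsuk--Ulam theorem, \(|F'|+|S|\leq|F'|+|S'|\).
\end{proof}

The counterexample uses in an essential way that the countable subsets of \(X\) are closed, while Theorem~\ref{theorcompact} needs an infinite compact subset. We do not know what happens for the following intermediate class.

\begin{question}
Is \(C_p(X)\cong C_p(X)\times\RR\) for every infinite countably compact space \(X\)?
\end{question}

\end{document}
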